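# A one-page proof of flocking for the delayed Cucker–Smale model on a digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ha and Kim proved that the Cucker–Smale model with bounded, time-varying, pair-dependent delays flocks on every digraph with a spanning tree, under an explicit condition on the initial data. We give a one-page proof that uses only elementary calculus. After multiplication by a fixed exponential, the distance from each velocity to a supporting hyperplane of the initial velocities is nondecreasing. This fact replaces the separate maximum principle, Gronwall estimates and case distinctions of earlier proofs, and a telescoping sum replaces the bootstrap. The proof also covers the discrete model, and in both models it needs a weaker hypothesis.

## 1. The theorem

Let $G$ be a digraph without loops on $\{1,\dots,N\}$, where $N\ge2$. Write $j\to i$ and $\chi_{ij}=1$ if $j$ sends information to $i$, and put $\chi_{ij}=0$ otherwise. Let $\operatorname{dist}(r,i)$ be the length of a shortest directed path from $r$ to $i$, with $\operatorname{dist}(r,r)=0$. We assume that $G$ has a spanning tree, so that its *smallest depth*
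$$\gamma_g=\min_r\max_i\operatorname{dist}(r,i)$$
is finite.

Let $\psi:[0,\infty)\to(0,\kappa]$ be nonincreasing and locally Lipschitz, and let the delays $\tau_{ij}:[0,\infty)\to[0,\tau]$ be continuous. The positions and velocities $x_i,v_i\in\mathbb R^d$ satisfy, for $t>0$,
$$
\begin{aligned}
\dot x_i(t)&=v_i(t),\qquad
\dot v_i(t)=\sum_j a_{ij}(t)\bigl(v_j(t-\tau_{ij}(t))-v_i(t)\bigr),\\
a_{ij}(t)&=\chi_{ij}\,\psi\bigl(|x_i(t)-x_j(t-\tau_{ij}(t))|\bigr).
\end{aligned}\tag{1}
$$
The initial histories on $[-\tau,0]$ are continuous and satisfy $\dot x_i=v_i$. This relation is used tacitly in [1, §4.2]. In Section 5 we show that Theorem A is false without it, and give the correct statement for arbitrary continuous histories.

A solution *flocks* if, for all $i,j$,
$$\sup_{t\ge0}|x_i(t)-x_j(t)|<\infty\qquad\text{and}\qquad \lim_{t\to\infty}|v_i(t)-v_j(t)|=0 .$$
Put $L=\kappa\max_i\sum_j\chi_{ij}$, which is $n^\infty\kappa$ in the notation of [1]. Then $\kappa\le L$ and $\sum_ja_{ij}\le L$. Finally, put
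$$
X_0=\max_{j\to i}\ \max_{s\in[-\tau,0]}|x_i(0)-x_j(s)|,\qquad
D_0=\max_{i,j}\ \max_{s,t\in[-\tau,0]}\|v_i(s)-v_j(t)\|_{\ell^\infty}.
$$

**Theorem A** (Dong, Ha and Kim [1, Theorem 3.1]). *If for some $\rho>0$*
$$
D_0\le \frac{e^{-L\gamma_g(3\tau+2)}}{2\sqrt d\,\gamma_g(2\tau+1)(1+L)^{\gamma_g}}\;\rho\,\psi(X_0+\rho)^{\gamma_g},\tag{2}
$$
*then the solution of (1) flocks.*

We prove a stronger statement. Fix an integer $\gamma\ge1$ with the following property:

> **(G)** For any two agents $i,j$ there is an agent $r$ with $\operatorname{dist}(r,i)\le\gamma$ and $\operatorname{dist}(r,j)\le\gamma$.

One can always take $\gamma=\gamma_g$. Fix also $h\in(0,1/L]$, and set
$$T=\gamma(\tau+h)+\tau,\qquad \phi(s)=e^{-LT}\bigl(h\psi(s)\bigr)^\gamma .$$
The function $\phi$ is nonincreasing and takes values in $(0,1)$. For $n\ge0$ let $I_n=[nT-\tau,nT]$ and
$$V_n=\max_{i,j}\ \max_{s,t\in I_n}|v_i(s)-v_j(t)| .$$

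**Theorem 1.** *Suppose that*
$$TV_0<\int_{X_0+TV_0}^\infty\phi(s)\,ds,\tag{3}$$
*and define $R<\infty$ by $\int_{X_0+TV_0}^R\phi=TV_0$. Then, for all $i,j$ and $n\ge0$,*
$$|v_i(s)-v_j(t)|\le\bigl(1-\phi(R)\bigr)^nV_0\qquad(s,t\ge nT-\tau).\tag{4}$$
*In particular, the solution flocks.*

## 2. Earlier proofs and what is new

**The original proof.** The argument in [1, §4] has five stages:

1. A maximum principle, proved with Dini derivatives.
2. A Gronwall estimate showing that a gap below the maximum persists.
3. Transfer of the gap across one arc, by a case distinction and an argument by contradiction.
4. Alternation of stages 2 and 3 along a path, after a further case distinction on the velocity of the root.
5. A bootstrap induction that proves velocity decay and spatial confinement together.

The five stages are repeated for the discrete model in [1, §5].

**Later work.** The closest work is by Cicolani, Continelli and Pignotti, for strongly connected digraphs [2] and then for rooted digraphs [3]. They also allow communication failures. In [3, §3] they avoid the case distinctions by proving upper and lower bounds relative to the root and adding them. They still need a separate maximum principle and a new Gronwall estimate at every arc of the path. The losses accumulate to an exponent quadratic in the depth, whereas the exponent in (2) is linear.

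The delay results of Haskovec [4] and Rodriguez Cartabia [5] concern all-to-all interaction. The linear consensus theorem of Proskurnikov and Calafiore [6, Theorem 1] allows very general graphs, but does not state the dependence on the weights that (2) requires. I know of no earlier proof of Theorem A with its constant other than the original one.

**What is new.** We keep the usual plan of contracting the velocity diameter over time windows, but remove most of the steps used to carry it out.

- Positivity, persistence and transfer across an arc are all read off from one identity, (6). No differential inequality has to be solved, there are no cases, and the exponential loss is paid once for the whole path.
- There is no bootstrap. The contraction estimate (9) holds for every solution, and the hypothesis on the data is used only at the end.
- For the discrete model, the only new computation is the discrete form of (6).
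- Condition (3) is weaker than (2). It has no factor $\sqrt d$, uses the whole tail of $\psi$, and allows $\gamma<\gamma_g$.

**Credit.** Multiplication by $e^{Lt}$ is the classical shift that makes a Markov generator nonnegative, known as uniformization. It is standard for transition matrices in the undelayed theory; for undelayed flocking on digraphs see [7, 8]. Obtaining decay of oscillation from a lower bound for $M-u$ and $u-m$ is the familiar argument of Doeblin and Moser. It appears in this setting, with the same windows, in [3]. The telescoping sum is a discrete form of the Ha–Liu Lyapunov functional [9]. The use of pairwise common ancestors as in (G) goes back, without delay, to scrambling matrices and to Cotil [8].

## 3. The proof

**Lemma 2.** *Let $u_1,\dots,u_N$ be continuous real functions on $[-\tau,\infty)$ that are nonnegative on $[-\tau,0]$ and satisfy*
$$\dot u_i(t)=\sum_ja_{ij}(t)\bigl(u_j(t-\tau_{ij}(t))-u_i(t)\bigr)\qquad(t>0),\tag{5}$$
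*where $a_{ij}\ge0$ and $\sum_ja_{ij}\le L$.*

*(a) All the $u_i$ remain nonnegative.*

*(b) If $a_{ij}\ge a>0$ on $[0,T]$ for every arc $j\to i$, then*
$$u_i(t)\ge e^{-LT}(ha)^\gamma\,u_r(0)\qquad\text{whenever }\operatorname{dist}(r,i)\le\gamma\text{ and }t\in[T-\tau,T].$$

*Proof.* By adding a constant $\eta>0$ to every $u_i$ and letting $\eta\to0$ at the end, we may assume that the histories are positive. The functions $z_i(t)=e^{Lt}u_i(t)$ satisfy
$$
\dot z_i(t)=\Bigl(L-\sum_ja_{ij}(t)\Bigr)z_i(t)+\sum_ja_{ij}(t)\,e^{L\tau_{ij}(t)}\,z_j(t-\tau_{ij}(t)).\tag{6}
$$
All coefficients are nonnegative. So from time $0$, no $z_i$ can decrease before one of them vanishes, and therefore none ever vanishes. Thus **every $z_i$ is positive and nondecreasing on $[0,\infty)$**. This proves (a).

Let $j\to i$ and $s\ge0$. For $s+\tau\le t\le T$, identity (6) and monotonicity give $\dot z_i(t)\ge az_j(s)$. Hence
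$$z_i(s+\tau+h)\ge ha\,z_j(s)\qquad\text{if } s+\tau+h\le T .$$
Apply this along a path of length $p\le\gamma$ from $r$ to $i$. Since $p(\tau+h)\le T-\tau$ and $ha\le hL\le1$, we get for $t\in[T-\tau,T]$
$$e^{LT}u_i(t)\ge z_i(t)\ge z_i\bigl(p(\tau+h)\bigr)\ge(ha)^pz_r(0)\ge(ha)^\gamma u_r(0).\qquad\blacksquare$$

*Proof of Theorem 1.* Fix $n\ge0$ and a unit vector $\xi$. Let $m$ and $M$ be the minimum and maximum of $\xi\cdot v_i(t)$ over all $i$ and all $t\in I_n$. Then $M-m\le V_n$. The two families
$$M-\xi\cdot v_i\qquad\text{and}\qquad \xi\cdot v_i-m$$
solve (5) and are nonnegative on $I_n$. So Lemma 2 applies to both, with time counted from $nT$.

*Positions.* By part (a), every $\xi\cdot v_i$ stays in $[m,M]$ from time $nT-\tau$ on. Since $\xi$ and $n$ are arbitrary,
$$|v_i(s)-v_j(t)|\le V_n\qquad(n\ge0,\ \ s,t\ge nT-\tau).\tag{7}$$
Take an arc $j\to i$ and a fixed $\sigma\in[0,\tau]$. The vector $x_i(t)-x_j(t-\sigma)$ has length at most $X_0$ at $t=0$. By (7), its speed is at most $V_k$ on $[kT,(k+1)T]$. Hence
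$$|x_i(t)-x_j(t-\sigma)|\le R_n:=X_0+T(V_0+\dots+V_n)\qquad\bigl(0\le t\le(n+1)T\bigr).\tag{8}$$
This holds for every $\sigma\in[0,\tau]$, so $a_{ij}\ge\psi(R_n)$ on $[nT,(n+1)T]$ for every arc $j\to i$.

*Contraction.* Take any agents $i,j$ and times $s,t\in I_{n+1}$, and choose $r$ as in (G). By part (b),
$$
\begin{aligned}
M-\xi\cdot v_i(s)&\ge\phi(R_n)\bigl(M-\xi\cdot v_r(nT)\bigr),\\
\xi\cdot v_j(t)-m&\ge\phi(R_n)\bigl(\xi\cdot v_r(nT)-m\bigr).
\end{aligned}
$$
Adding gives $\xi\cdot(v_i(s)-v_j(t))\le(1-\phi(R_n))(M-m)$. Since $\xi$ is arbitrary,
$$V_{n+1}\le\bigl(1-\phi(R_n)\bigr)V_n.\tag{9}$$

*Telescoping.* We have $R_{n+1}-R_n=TV_{n+1}\le TV_n$, and $\phi$ is nonincreasing. So (9) gives
$$\int_{R_n}^{R_{n+1}}\phi\le TV_n\,\phi(R_n)\le T(V_n-V_{n+1}).$$
Summing yields $\int_{R_0}^{R_n}\phi\le TV_0$, where $R_0=X_0+TV_0$. Thus $R_n\le R$ for all $n$, and (9) and (7) give (4). The relative velocities decay exponentially and so are integrable. Hence the relative positions are bounded. $\blacksquare$

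*Proof of Theorem A.* Take $\gamma=\gamma_g$ and $h=1/(1+L)$. Then $T\le\gamma_g(2\tau+1)$ and $V_0\le\sqrt d\,D_0$, so (2) implies $2TV_0\le\rho\,\phi(X_0+\rho)$. Since $\phi$ is nonincreasing with values in $(0,1)$,
$$
\int_{X_0+TV_0}^\infty\phi\ \ge\ \int_{X_0}^\infty\phi-TV_0\ >\ \rho\,\phi(X_0+\rho)-TV_0\ \ge\ TV_0.\tag{10}
$$
This is (3). $\blacksquare$

## 4. The discrete model

Now times and delays are integers, and $h$ is the time step, with $q:=1-hL\in(0,1)$. The model is
$$
\begin{aligned}
x_i[t+1]&=x_i[t]+hv_i[t] &&(t\ge-\tau),\\
v_i[t+1]&=v_i[t]+h\sum_ja_{ij}[t]\bigl(v_j[t-\tau_{ij}[t]]-v_i[t]\bigr)&&(t\ge0),
\end{aligned}
$$
with $a_{ij}$ as in (1). For $\gamma$ satisfying (G), set
$$T=\gamma(\tau+1)+\tau,\qquad\phi(s)=q^T\bigl(h\psi(s)\bigr)^\gamma .$$
Define $X_0$, $D_0$, $V_n$ and flocking as before, using integer times.

**Theorem 3.** *Suppose that $hTV_0<\int_{X_0+hTV_0}^\infty\phi$, and define $R$ by $\int_{X_0+hTV_0}^R\phi=hTV_0$. Then (4) holds and the solution flocks. In particular, it flocks under the hypothesis of [1, Theorem 3.2], namely that for some $\rho>0$*
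$$
D_0\le\frac{q^{\gamma_g(3\tau+1)}h^{\gamma_g}}{2\sqrt d\,h\gamma_g(2\tau+1)(1+L)^{\gamma_g}}\;\rho\,\psi(X_0+\rho)^{\gamma_g}.\tag{11}
$$

*Proof.* Let $u$ be a scalar solution of the velocity recursion with nonnegative history, and put $z_i[t]=q^{-t}u_i[t]$. In place of (6) we have
$$
\frac qh\bigl(z_i[t+1]-z_i[t]\bigr)=\Bigl(L-\sum_ja_{ij}[t]\Bigr)z_i[t]+\sum_ja_{ij}[t]\,q^{-\tau_{ij}[t]}\,z_j[t-\tau_{ij}[t]].
$$
By induction, each $z_i$ is nonnegative and nondecreasing for $t\ge0$. If $s\ge0$ and $a_{ij}[s+\tau]\ge a$, the identity at $t=s+\tau$ gives $z_i[s+\tau+1]\ge ha\,z_j[s]$. Following a path as before proves Lemma 2, with $q^T$ in place of $e^{-LT}$.

The proof of Theorem 1 now applies with $R_n=X_0+hT(V_0+\dots+V_n)$. Indeed, $x_i[t]-x_j[t-\sigma]$ moves by at most $hV_k$ in each of the $T$ steps from $kT$ to $(k+1)T$. We obtain (7)–(9) and $\int_{R_n}^{R_{n+1}}\phi\le hT(V_n-V_{n+1})$. Hence $R_n\le R$, and (4) and flocking follow.

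Finally, take $\gamma=\gamma_g$. Then $T\le\gamma_g(2\tau+1)$, so (11) implies $2hTV_0\le\rho\,\phi(X_0+\rho)$. Inequality (10), with $hTV_0$ in place of $TV_0$, gives the required hypothesis. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the proofs above.

### Unconditional flocking

If $\int_0^\infty\psi^\gamma=\infty$, then Theorems 1 and 3 apply to all initial data. For $\psi(s)=\kappa(1+s^2)^{-\beta}$, this means $2\beta\gamma\le1$.

In [1], unconditional flocking is proved for $2\beta\gamma_g<1$ and conjectured in §6.2 for $2\beta\gamma_g=1$. Our proof includes that endpoint in both models. I claim no priority for the continuous-time endpoint, since flocking under decay conditions on $\psi$ is treated in [2, 3].

Condition (G) can enlarge the range further. The directed $N$-cycle has $\gamma_g=N-1$, but satisfies (G) with $\gamma=\lfloor N/2\rfloor$, by taking $r\in\{i,j\}$. For example, the directed triangle flocks unconditionally for $\beta\le1/2$ with any bounded delays, whereas [1] gives $\beta<1/4$.

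### Communication failures

Suppose that each $a_{ij}$ in (1) is multiplied by a measurable function $\alpha_{ij}(t)\in[0,1]$. As in [2], assume that there are $h>0$ and $0<\mu\le1/L$ with $\int_t^{t+h}\alpha_{ij}\ge\mu$ for all $t\ge0$ and all arcs $j\to i$. Here $h$ need not be at most $1/L$.

Then (6) holds almost everywhere, and the step across an arc becomes $z_i(s+\tau+h)\ge\mu a\,z_j(s)$, where $a$ is the lower bound for the factor $\psi$. Nothing else changes, so Theorem 1 holds with $\phi=e^{-LT}(\mu\psi)^\gamma$.

### Arbitrary continuous histories

The relation $\dot x_j=v_j$ on $[-\tau,0]$ was used only in (8). Without it, the right side of (8) increases by at most
$$E=\max_j\ \max_{-\tau\le s\le s'\le0}\Bigl|x_j(s')-x_j(s)-\int_s^{s'}v_j\Bigr| .$$
So all our results hold for arbitrary continuous histories, with $X_0+E$ in place of $X_0$. In discrete time, replace the integral by $h\sum_{t=s}^{s'-1}v_j[t]$. The statements on unconditional flocking need no change.

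Some such correction is necessary. Take $d=1$, $N=2$, the single arc $1\to2$, the delay $\tau_{21}\equiv\tau=1$, and $\psi(s)=e^{-s}$. On $[-1,0]$ prescribe
$$x_1=x_2=0,\qquad v_1=c,\qquad v_2=c+w_0,\qquad\text{with } c,w_0>0 .$$
Then $X_0=0$ and $D_0=w_0$. Fix $w_0$ so small that (2) holds with $\rho=1$; this choice does not depend on $c$.

We have $v_1\equiv c$, and $w=v_2-v_1>0$ satisfies
$$\dot w=-e^{-y}w,\qquad y(t)=x_2(t)-x_1(t-1)=c\min(t,1)+\int_0^tw .$$
As long as $w\ge w_0/2$ on $[0,t]$,
$$\log\frac{w_0}{w(t)}\le\int_0^\infty e^{-c\min(s,1)-w_0s/2}\,ds\le\frac1c+\frac{2e^{-c}}{w_0}.$$
For large $c$ the right side is less than $\log2$. Then $w$ never reaches $w_0/2$, and the solution does not flock. So Theorem A, with $X_0$ as defined in [1], does not extend to arbitrary continuous histories.
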